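# Two tubes: an elementary proof of the concentration theorem for vanishing cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maxim, Păunescu and Tibăr proved that the vanishing cohomology of an $n$-dimensional projective hypersurface with $s$-dimensional singular locus is concentrated in degrees $n,\dots,n+s$ and is free in degree $n$. Their proof uses integral perverse sheaves. We prove the full theorem by applying the classical Morse index estimate to two explicit functions. The proof applies to every smoothing pencil, generic or not.

## 1. The theorem

Let $P=\mathbb{CP}^{n+1}$, and let $f,g$ be nonzero forms of degree $d\ge1$. Put
$$f_t=f-tg,\qquad V_t=\{f_t=0\}\subset P,\qquad V=V_0 .$$
Let $\Sigma=\{x\in V: df(x)=0\}$ and $s=\dim\Sigma$, with $\dim\emptyset=-1$. If $f$ is reduced, $\Sigma$ is the singular locus of $V$. We assume only that the pencil is a smoothing: for all small $t\neq0$, the differential $df_t$ vanishes nowhere on $V_t$.

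For an open disc $D\subset\mathbb C$ centred at $0$, let
$$V_D=\{(x,\tau)\in P\times D: f_\tau(x)=0\},$$
with projections $p:V_D\to P$ and $\pi:V_D\to D$. We identify $V_t$ with $\pi^{-1}(t)$. The *vanishing cohomology* of $V$ is
$$H^k_\varphi(V)=\mathbb H^k(V;\varphi_\pi\mathbb Z)\cong H^{k+1}(V_D,V_t;\mathbb Z),\qquad D\text{ small},\quad t\in D\setminus\{0\}.\tag{1}$$
We work with the relative group. The standard identification in (1) is recalled in §5.

**Theorem.** *For every sufficiently small $D$, every $t\in D\setminus\{0\}$ and every abelian group $R$,*
$$H_k(V_D,V_t;R)=0\qquad\text{for }k\notin[n+1,\,n+s+1].\tag{2}$$
*Consequently $H^k_\varphi(V)=0$ for $k\notin[n,n+s]$, and the groups $H^n_\varphi(V)$ and $H_{n+s+1}(V_D,V_t;\mathbb Z)$ are free.*

### Previous work

The case $s=0$ is classical; see Dimca [Di, §5.4]. Siersma and Tibăr [ST] treated $s=1$. The general case, for reduced $V$ and a generic pencil, is the main theorem of Maxim, Păunescu and Tibăr [MPT, Theorem 1.2 and Corollary 1.3]. Their proof uses:

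- Lê's theorem that $\mathbb Z_{V_D}[n+1]$ is perverse, and the preservation of perversity by vanishing cycles;
- the absence of vanishing cycles along the base locus of a pencil transverse to a Whitney stratification;
- Artin's vanishing theorem for perverse sheaves;
- for freeness, a torsion-sensitive form of Artin vanishing, rectified homological depth, the variation triangle, and the structure of Milnor fibres along strata.

By more elementary means, namely the theorems of Lefschetz and Kato, they obtain the weaker range $[n-1,n+s+1]$ [MPT, Remark 5.6]. The related recent arguments in [MM], [PZZ] and [Zh] also use perverse sheaves. I know of no earlier proof of the full theorem that avoids them.

### What is new

The contribution is the proof, which uses none of the results just listed. We map $V_D$ to a neighbourhood $N$ of $V$ in the smooth space $P$. This gives an isomorphism $H_k(V_D,V_t)\to H_k(N,V_t)$, which we factor through each of two tubes:
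$$T=\{|f_t(x)|\le c\,\|x\|^d\},\qquad \Omega=\{|f(x)|<\varepsilon\,\|(x_0,\dots,x_s)\|^d\}.$$
Relative to $V_t$, the first has no homology below degree $n+1$, and the second has none above degree $n+s+1$. Both facts come from one classical lemma, proved in §3.

Neither the local structure of the singularities nor the base locus has to be examined. Freeness follows from the universal coefficient theorem. The hypotheses that $f$ is reduced and $g$ is generic are not needed.

## 2. Background

Besides singular homology and basic differential topology (Sard's theorem, flows, tubular neighbourhoods), we use two standard facts.

**(N) Neighbourhoods** ([Du]; [BCR, Ch. 9]). Let $\rho\geq0$ be a continuous semialgebraic function on a compact semialgebraic set. Then $\rho^{-1}(0)$ is homeomorphic to a finite polyhedron, and its inclusion in $\{\rho<\varepsilon\}$ is a homotopy equivalence for all small $\varepsilon>0$.

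For $\rho=|\pi|$ this is the equivalence $V\simeq V_D$ that underlies the definition of the specialization map.

**(M) Morse theory** ([Mi1, §3]; [Mi2, §2]). Let $a<b$ be regular values of a smooth function $h$ on a manifold, with $h^{-1}[a,b]$ compact. The critical points in $h^{-1}[a,b]$ can be made nondegenerate by an arbitrarily $C^2$-small perturbation, supported in a fixed compact subset of $h^{-1}(a,b)$. Then, up to homotopy, $\{h\le b\}$ is obtained from $\{h\le a\}$ by attaching one $\lambda$-cell for each of these critical points of index $\lambda$.

Homology has coefficients in $R$ unless stated otherwise.

## 3. The index estimate

The *Levi form* of a smooth real function $\psi$ on a complex manifold is
$$L(v)=\sum_{j,k}\frac{\partial^2\psi}{\partial z_j\partial\bar z_k}\,v_j\bar v_k .$$
Call $\psi$ a *$q$-exhaustion* if all the sets $\{\psi\le c\}$ are compact and, at every point, $L$ is positive definite on a complex subspace of codimension at most $q$ in the tangent space. The restriction of a $q$-exhaustion to a closed complex submanifold is again a $q$-exhaustion.

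The next lemma goes back to Thom, Bott [Bo] and Andreotti–Frankel [AF] for $q=0$. For general $q$, see Sorani [So].

**Lemma.** *Let $\psi$ be a $q$-exhaustion of a complex manifold $M$ of dimension $m$. Then:*

(a) *$H_k(M)=0$ for $k>m+q$.*

(b) *If $a<b$ are regular values of $\psi$, then $H_k(\{\psi\ge a\},\{\psi\ge b\})=0$ for $k<m-q$.*

*Proof.* Fix regular values $a<b$ and perturb $\psi$ as in (M). A small enough perturbation preserves the hypothesis and does not change the sublevel and superlevel sets at $a$ and $b$.

At a critical point, the real Hessian $Q$ satisfies
$$Q(v)+Q(iv)=4L(v).$$
If $Q$ is negative definite on a real subspace $E$, then $L$ is negative definite on the complex subspace $E\cap iE$. Hence
$$2q\ \ge\ \dim_{\mathbb R}(E\cap iE)\ \ge\ 2\dim_{\mathbb R}E-2m .$$
So the critical points between levels $a$ and $b$ have index at most $m+q$ for $\psi$. Being nondegenerate, they have index at least $m-q$ for $-\psi$.

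Applying (M) to $-\psi$ gives (b). Applying (M) to $\psi$ with $a<\min\psi$ gives $H_k(\{\psi\le b\})=0$ for $k>m+q$. Every cycle in $M$ lies in such a sublevel set, so (a) follows. ∎

## 4. Proof of the theorem

If $\Sigma=\emptyset$, then $V_D\cong V\times D$ by Ehresmann's theorem and all the groups vanish. So assume $s\ge0$.

For a form $F$ of degree $d$, write $\|F\|$ for the function $|F(x)|/\|x\|^d$ on $P$. By (N), we may fix $\varepsilon>0$ such that the inclusion of $V$ in
$$N=\{\|f\|<\varepsilon\}$$
is a homotopy equivalence. Take $D$ so small that $V\hookrightarrow V_D$ is a homotopy equivalence and
$$\|\tau g\|<\varepsilon/4\quad\text{on }P,\text{ for all }\tau\in D.\tag{3}$$
Then $p(V_D)\subset N$. The map $p:V_D\to N$ is a homotopy equivalence, because it is the identity on $V$. It is also the identity on $V_t$, so by the five lemma
$$p_*:H_k(V_D,V_t)\longrightarrow H_k(N,V_t)\quad\text{is an isomorphism.}\tag{4}$$
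To prove (2), we show that this isomorphism is the zero map for $k\le n$ and for $k>n+s+1$.

### Step 1. Degrees $k\le n$

Put $T_c=\{\|f_t\|\le c\}$, and choose a regular value $c\in(\varepsilon/2,\,3\varepsilon/4)$ of $\|f_t\|$ on $P\setminus V_t$. By (3), on each $V_\tau$ with $\tau\in D$ we have $\|f_t\|=\|(\tau-t)g\|<\varepsilon/2$. On $T_c$ we have $\|f\|<c+\varepsilon/4<\varepsilon$. Thus
$$p(V_D)\subset T_c\subset N,$$
and (4) factors through $H_k(T_c,V_t)$.

This group vanishes by Bott's argument for the Lefschetz theorem, stopped at level $c$, as follows. The function
$$\psi=-\log\|f_t\|^2$$
is a $0$-exhaustion of $P\setminus V_t$. Indeed, its sublevel sets are compact, and in an affine chart it differs from $d\log(1+\|z\|^2)$ by a pluriharmonic function. Its Levi form is therefore a positive multiple of the Fubini–Study metric.

Let $\delta\in(0,c)$ be a regular value of $\|f_t\|$. Excising $V_t$ and applying Lemma (b) gives $H_k(T_c,T_\delta)=0$ for $k\le n$. Hence
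$$H_k(T_\delta,V_t)\longrightarrow H_k(T_c,V_t)$$
is onto. For small $\delta$, the set $T_\delta$ lies in a tubular neighbourhood $U\subset T_c$ of the compact submanifold $V_t$. This surjection then factors through $H_k(U,V_t)=0$. So $H_k(T_c,V_t)=0$, and (4) is zero for $k\le n$.

### Step 2. Degrees $k>n+s+1$

*The second tube.* A general linear subspace of codimension $s+1$ misses $\Sigma$. After a unitary change of coordinates, we may therefore assume that $x'=(x_0,\dots,x_s)$ is nonzero at every point of $\Sigma$. Define a smooth function on $P$ and an open set by
$$u(x)=\frac{\varepsilon^2\|x'\|^{2d}-|f(x)|^2}{\|x\|^{2d}},\qquad \Omega=\{u>0\}.$$
Then $\Sigma\subset\Omega\subset N$, and $\Omega$ does not depend on $D$ or $t$.

We claim that $-\log u$ is an $s$-exhaustion of $\Omega$. Its sublevel sets are closed in $P$, hence compact. A point $[a':a'']\in\Omega$ has $a'\ne0$, and it lies on the submanifold
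$$\{[a':z]:z\in\mathbb C^{n+1-s}\},$$
which has codimension $s$ in $P$. On the part of this submanifold lying in $\Omega$,
$$-\log u=d\log\big(\|a'\|^2+\|z\|^2\big)-\log\big(C-|h(z)|^2\big),$$
where $C=\varepsilon^2\|a'\|^{2d}$ is constant and $h(z)=f(a',z)$ is holomorphic. The first summand has positive definite Levi form. The second, $-\log(C-|h|^2)$, has Levi form
$$\frac{C\,|dh(v)|^2}{(C-|h|^2)^2}\ \ge\ 0 .$$
This proves the claim.

Apply Lemma (a) to $\Omega$, of dimension $n+1$, and to its closed submanifold $\Omega\cap V_t$, of dimension $n$. For $k>n+s+1$ we get $H_k(\Omega)=0$ and $H_{k-1}(\Omega\cap V_t)=0$. Hence
$$H_k(\Omega,\Omega\cap V_t)=0\qquad\text{for }k>n+s+1.\tag{5}$$

*The factorization.* Away from $\Sigma$ the family is a product, which we now excise. Choose a compact neighbourhood $K$ of $V\setminus\Omega$ in $V\setminus\Sigma$, and a relatively compact open subset $G$ of $V\setminus\Sigma$ containing $K$.

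The space $V_D\setminus(\Sigma\times\{0\})$ is a manifold on which $\pi$ is a submersion. Lift the two real coordinate vector fields of $D$ to it and follow their flows in turn, starting from $G$. After shrinking $D$, this identifies $G\times D$ with an open subset of $V_D$. The identification commutes with projection to $D$ and is the inclusion on $G\times\{0\}$.

The subset $K\times D$ is proper over $D$, so it is closed in $V_D$. Let
$$A=V_D\setminus(K\times D).$$
The set $p^{-1}(\Omega)\cup(K\times D)$ is a neighbourhood of $V$. Since $\pi$ is proper, it is all of $V_D$ after shrinking $D$ again. Then $p(A)\subset\Omega$.

Now take any $t\in D\setminus\{0\}$. The open sets $A$ and $G\times D$ cover $V_D$ and meet in $(G\setminus K)\times D$. Both products have zero homology relative to their fibres over $t$. The relative Mayer–Vietoris sequence therefore shows that the left arrow below is an isomorphism:
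$$
\begin{array}{ccc}
H_k(A,A\cap V_t)&\xrightarrow{\ p_*\ }&H_k(\Omega,\Omega\cap V_t)\\
\big\downarrow{\scriptstyle\cong}&&\big\downarrow\\
H_k(V_D,V_t)&\xrightarrow{\ p_*\ }&H_k(N,V_t).
\end{array}
$$
The square commutes, since the vertical arrows are induced by inclusions. By (5), the map (4) is zero for $k>n+s+1$. Together with Step 1, which holds for every sufficiently small $D$, this proves (2).

### Step 3. Integral cohomology

Write $\Gamma_k=H_k(V_D,V_t;\mathbb Z)$. These groups are finitely generated, because $V_D\simeq V$ and both $V$ and $V_t$ are finite polyhedra. By (2), they vanish for $k\notin[n+1,n+s+1]$.

For each prime $\ell$, (2) gives $H_{n+s+2}(V_D,V_t;\mathbb Z/\ell)=0$. By the universal coefficient theorem, $\Gamma_{n+s+1}$ has no $\ell$-torsion. So it is free. Finally,
$$H^k_\varphi(V)\cong\operatorname{Hom}(\Gamma_{k+1},\mathbb Z)\oplus\operatorname{Ext}(\Gamma_k,\mathbb Z).$$
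Both summands vanish for $k<n$ and for $k>n+s$. For $k=n$, only the free group $\operatorname{Hom}(\Gamma_{n+1},\mathbb Z)$ remains. ∎

## 5. Remarks

**The identification (1).** This only unwinds the definition of $\varphi_\pi$. Let $j:\widetilde V_D\to V_D$ be the pullback of the family to the universal cover of $D\setminus\{0\}$. By definition, $\varphi_\pi\mathbb Z$ is the restriction to $V$ of the cone of $\mathbb Z\to Rj_*\mathbb Z$.

The sets $V_D$ form a basis of neighbourhoods of the compact set $V$. So $\mathbb H^k(V;\varphi_\pi\mathbb Z)$ is the direct limit, as $D$ shrinks, of the $k$-th cohomology of the cone of the cochain map $C^*(V_D)\to C^*(\widetilde V_D)$. For small $D$, the inclusions $V\hookrightarrow V_D$ and $V_t\hookrightarrow\widetilde V_D$ are homotopy equivalences, by (N) and Ehresmann's theorem respectively. The direct system is thus eventually constant, with value $H^{k+1}(V_D,V_t;\mathbb Z)$.

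**Other ambient varieties.** The theorem also holds with $P$ replaced by a smooth projective variety $X\subset\mathbb{CP}^r$ of dimension $n+1$. Here $V_t=X\cap\{f_t=0\}$, and differentials are taken along $X$. Define the two exhaustions on open subsets of $\mathbb{CP}^r$ by the same formulas and restrict them to $X$. They remain a $0$-exhaustion and an $s$-exhaustion, and the rest of the proof is unchanged.
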